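\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{assum}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Tc}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\av}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{\bf Single-index copulae with rough margins:\\ efficient estimation and the smoothness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
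We study single-index copula models with $p$ covariates, when the conditional margins are only known to be $s$-H\"older in the covariates. We calculate the information bound of the index and build an estimator that attains it whenever $s>p/4$. The link has to be continuously differentiable, and the covariate density need not be smooth. For all regular bivariate families, and for Gaussian copulae in any dimension, the threshold is exact. Uniformly over H\"older balls, root-$n$ consistency is possible if and only if $s\ge p/4$, and root-$n$ asymptotic normality if and only if $s>p/4$.

\medskip\noindent
\textit{Key words}: Conditional copulae, semiparametric efficiency, single-index models

\medskip\noindent
\textit{Running title}: Single-index copulae with rough margins
\end{abstract}

\section{Introduction}

\subsection{The framework of single-index copulae with unknown margins}

Conditional copulae (Patton, 2006) describe how the dependence within a random vector changes with covariates. Their nonparametric estimation (Gijbels et al., 2011) is realistic only when there are few covariates. Fermanian and Lopez (2018) therefore proposed to let the copula parameter depend on one linear combination of the covariates, through an unknown link.

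We observe $n$ independent copies $(X_i,Z_i)$ of $(X,Z)\in\Rb^d\times\Zc$, where $\Zc=[0,1]^p$ and $d,p\ge2$. For larger supports, one conditions on $Z$ lying in a cube. Write $z=(z_1,v)$, $Z=(Z_1,V)$ and $T_\beta(z)=z_1+\beta'v$, where $\beta$ belongs to $\Bc=[-B,B]^{p-1}$. The model is
\begin{equation}\label{model}
P(X\le x\,|\,Z=z)=C_{\psi(T_\beta(z))}\big(F_1(x_1|z),\dots,F_d(x_d|z)\big).
\end{equation}
The copula family $\{C_\theta\}$ is known. The index $\beta$, the link $\psi$, the margins $F=(F_1,\dots,F_d)$ and the density $f$ of $Z$ are not. The vector $U=(F_k(X_k|Z))_{k\le d}$ is unobserved, and its law given $Z$ is the conditional copula.

The index reduces the dimension of the copula but not that of the margins. It is then natural to ask how smooth the margins must be for $\beta$ to be estimated at the parametric rate, and with which variance. Fermanian and Lopez (2018, Theorem 3.1 and Corollary 3.2) state the asymptotic normality of a trimmed pseudo-likelihood estimator. With nonparametric margins, they require $s>p$ derivatives for the margins and for $f$, three derivatives for the link, and tail conditions on the copula scores. Their limit may involve a trimming bias.

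In later work on such models, the margins are known (Yang et al., 2018) or free of the covariates (Fermanian and Poignard, 2021). For copulae that do not vary with the covariates, see Portier and Segers (2018) and Omelka et al.\ (2019). Efficiency has been studied for unconditional copulae by Bickel et al.\ (1993, Section 4.7), Klaassen and Wellner (1997), Chen et al.\ (2006) and Segers et al.\ (2014), and for a Gaussian regression copula by Basrak and Klaassen (2013). Recently, Escanciano and Gazzei (2026) have given first-order corrections for general functionals of conditional distributions, under conditions on the remainder. A quadratic remainder is negligible when the margins are estimated at the rate $o(n^{-1/4})$, which corresponds to $s>p/2$.

In this paper, we establish the following.
\begin{itemize}
\item If $s>p/4$, there is an asymptotically normal estimator of $\beta$, without asymptotic bias, that attains the information bound (Theorems \ref{bound} and \ref{main}).
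\item If $s=p/4$, there is a root-$n$ consistent estimator (Theorem \ref{main}). However, no estimator has a root-$n$ limiting law uniformly over a H\"older ball of margins (Theorem \ref{lower}).
\item If $s<p/4$, no estimator is root-$n$ consistent uniformly over such a ball (Theorem \ref{lower}).
\end{itemize}
The positive statements hold for all regular families in any dimension. The negative ones are proved for bivariate families and for Gaussian copulae. We do not settle the converse for other families with $d\ge3$, nor the exact rate when $s<p/4$. Our estimator is a theoretical construction, and we make no claim about its finite-sample behavior.

\subsection{The estimating equation}

If $U$ were observed, we would average a weighted efficient score. We approximate this score by smooth bounded functions that are exactly insensitive to first-order errors in the margins. They combine the corrections of Genest et al.\ (1995) with a growing number of moments, as in Chamberlain (1987), and they make trimming unnecessary. Each function is expanded to the second order around pilot pseudo-observations. The expansion is then evaluated with two independent undersmoothed estimates of the margins. Finally, the weights are centered within narrow bins of the index. This removes the link without any smoothness of $f$, much as differencing does in Yatchew (1997).

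The value $p/4$ is known for quadratic and related functionals: see Birg\'e and Massart (1995), Robins et al.\ (2008, 2009) and, for variance estimation under rough designs, Aronow and Lopatto (2026). The use of two independent undersmoothed estimates is due to Newey and Robins (2018); see also McClean et al.\ (2024). Our lower bound uses mixtures over local perturbations, as in Robins et al.\ (2009). What is specific to copulae is that randomly perturbed margins can imitate a change of the dependence parameter.

\section{The information bound}

\subsection{Notations and assumptions}

A prime denotes transposition, a dot denotes differentiation, and $\partial_k=\partial/\partial u_k$. The constant $C$ may change from line to line. We write $E_\theta$ for expectations when $U\sim C_\theta$, $c_\theta$ for the density of $C_\theta$, and $\dot\ell_\theta=\nabla_\theta\ln c_\theta$.

\begin{assum}\label{A1}
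$\Theta$ is a compact subset of an open set $\Theta^+\subset\Rb^q$. The function $(u,\theta)\mapsto c_\theta(u)$ is positive and twice continuously differentiable on $(0,1)^d\times\Theta^+$, and $\theta\mapsto c_\theta$ is one-to-one. The matrix $I(\theta)=E_\theta[\dot\ell_\theta\dot\ell_\theta']$ is finite, continuous and nonsingular.
\end{assum}

Then $\theta\mapsto\sqrt{c_\theta}\in L^2(du)$ is differentiable (van der Vaart, 1998, Lemma 7.6) and Lipschitz on $\Theta$. Thus $\nabla_\theta E_\theta h=E_\theta[h\dot\ell_\theta]$ for bounded $h$. Since the margins of $C_\theta$ are uniform,
\begin{equation}\label{centered}
E_\theta[\dot\ell_\theta(U)\,|\,U_k]=0,\qquad k=1,\dots,d.
\end{equation}

\begin{assum}\label{A2}
The density $f$ is bounded and bounded away from zero on $\Zc$. The point $\beta_0$ is interior to $\Bc$. The link $\psi$ maps $\Rb$ into the interior of $\Theta$, is continuously differentiable, and is not constant on $T_{\beta_0}(\Zc)$. Moreover, $\sup|\dot\psi|<K$ for a known $K$.
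\end{assum}

\begin{assum}\label{A3}
$F$ belongs to the class $\Fc(s,L)$ of conditional cdfs that are continuous in $x$ and satisfy the following for all $x$ and $k$. The partial derivatives of $z\mapsto F_k(x|z)$ of orders $1,\dots,\lceil s\rceil-1$ are bounded by $L$. Those of order $\lceil s\rceil-1$ (the function itself if $s\le1$) are H\"older with exponent $s-\lceil s\rceil+1$ and constant $L$.
\end{assum}

The next condition is needed for the lower bounds only.

\begin{assum}\label{A4}
For every $k$, $U_k^2(1-U_k)^2E_\theta[(\partial_k\ln c_\theta(U))^2\,|\,U_k]$ is bounded, uniformly in $\theta\in\Theta$.
\end{assum}

\subsection{The efficient score}

For $\phi\in C_c^\infty((0,1)^d)$, extended by zero, and $u\in\Rb^d$, set
\[
D_\theta\phi(u)=\phi(u)-E_\theta\phi+\sum_{k=1}^dW_k(u_k),\qquad
W_k(t)=E_\theta\big[\partial_k\phi(U)\{\1(t\le U_k)-U_k\}\big].
\]
We have $\int_0^1W_k=0$ and $\dot W_k(t)=-E_\theta[\partial_k\phi(U)|U_k=t]$. The latter function is $C^2$ with compact support in $(0,1)$. Hence $D_\theta\phi$ has bounded derivatives up to order three, and
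\begin{equation}\label{orth}
E_\vartheta[D_\theta\phi]=E_\vartheta\phi-E_\theta\phi,\qquad E_\theta[\partial_kD_\theta\phi\,|\,U_k]=0 .
\end{equation}

Fix linearly independent functions $\phi_1,\phi_2,\dots$ whose span is dense in $C_c^\infty((0,1)^d)$ for the $C^1$ norm. Put $\phi^J=(\phi_1,\dots,\phi_J)'$ and $\mu_J(\theta)=E_\theta\phi^J$. The covariance matrix $G_J(\theta)$ of $D_\theta\phi^J$ under $C_\theta$ is invertible. Indeed, $D_\theta\phi=0$ gives $\partial_1\partial_2\phi=0$, and then $\phi=0$ by compactness of its support. Define
\[
\Gamma_J=\dot\mu_J'G_J^{-1},\qquad \ell_J(u,\theta)=\Gamma_J(\theta)D_\theta\phi^J(u),\qquad I_J=\Gamma_J\dot\mu_J .
\]
By (\ref{centered}), $\ell_J(\cdot,\theta)$ is the projection of $\dot\ell_\theta$ on the span of $D_\theta\phi^J$ in $L^2(C_\theta)$, and its covariance is $I_J(\theta)$. As $J\to\infty$, it converges to the projection $\ell^*(\cdot,\theta)$ on the closure of all the $D_\theta\phi$. We take a jointly measurable version of $\ell^*$. Its covariance $I^*(\theta)$ satisfies
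\begin{equation}\label{mono}
I_J\uparrow I^*\le I,\qquad E_\theta|\ell_J(U,\theta)-\ell^*(U,\theta)|^2=\tr(I^*-I_J)(\theta).
\end{equation}

\begin{lemma}\label{J0}
Under Assumption \ref{A1}, there is $J_0$ such that $I_{J_0}$ is positive definite on $\Theta$ and $|\theta-\vartheta|\le C|\mu_{J_0}(\theta)-\mu_{J_0}(\vartheta)|$ for all $\theta,\vartheta\in\Theta$.
\end{lemma}
\begin{proof}
If $\dot\mu_J(\theta)a=0$ for all $J$, then $a'\dot\ell_\theta=0$, so $a=0$. The open sets $\{\theta:\dot\mu_J(\theta)\text{ has rank }q\}$ thus increase and cover $\Theta$, and one of them contains $\Theta$. This gives the first claim, and the second one for $|\theta-\vartheta|$ less than some $\eta>0$. The remaining pairs form a compact set, covered by the increasing open sets $\{\mu_J(\theta)\ne\mu_J(\vartheta)\}$.
\end{proof}

Write $T=T_{\beta_0}$, $\theta_0=\psi\circ T$ and $\zeta(t)=E[V|T(Z)=t]$. Define
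\begin{equation}\label{Sigma}
w(z)=\{v-\zeta(T(z))\}\dot\psi(T(z))',\qquad \Sigma=E\big[w(Z)I^*(\theta_0(Z))w(Z)'\big].
\end{equation}
The vector $(T(Z),V)$ has a density, and $\dot\psi\ne0$ on a subinterval of $T(\Zc)$. Therefore $\Sigma$ is positive definite, and remains so if $I^*$ is replaced by $I_{J_0}$.

For $A=(A_1,\dots,A_d)$, a vector of functions on $(0,1)$, let
\[
O_\theta A(u)=\sum_k\{\dot A_k(u_k)+A_k(u_k)\partial_k\ln c_\theta(u)\}.
\]
We consider the submodels
\begin{equation}\label{paths}
\beta_0+\ep t,\qquad \psi+\ep\varrho,\qquad F_k(x|z)+\ep A_k(F_k(x|z),z).
\end{equation}
Here $\varrho\in C_c^1(\Rb,\Rb^q)$, and each $A_k$ is a finite sum of products of a function in $C_c^\infty(0,1)$ and a smooth function of $z$. For small $\ep$, these margins belong to $\Fc(s,L+o(1))$.

\begin{theorem}\label{bound}
Under Assumptions \ref{A1}--\ref{A4}, the efficient score of $\beta$ relative to the submodels (\ref{paths}) is $w(Z)\ell^*(U,\theta_0(Z))$, and the efficient information is $\Sigma$. Consequently, the limiting law of any estimator that is regular along these submodels is a convolution of $\mathcal N(0,\Sigma^{-1})$ with some other law.
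\end{theorem}

\begin{proof}
Let $\mathcal M_\theta$ be the closure in $L^2(C_\theta)$ of the functions $O_\theta A$ with $A_k\in C_c^\infty(0,1)$. By an integration by parts and (\ref{orth}), every $D_\theta\phi$ is orthogonal to $\mathcal M_\theta$. So is $\ell^*(\cdot,\theta)$.

Let $h$ be a component of $\dot\ell_\theta-\ell^*(\cdot,\theta)$, and put $A_k(t)=E_\theta[h\1(U_k\le t)]$. Since $h$ is centered, $A_k$ belongs to the Sobolev space $H_0^1(0,1)$. For every $\phi$,
\[
0=E_\theta[hD_\theta\phi]=E_\theta[h\phi]+\sum_kE_\theta[A_k(U_k)\partial_k\phi]=E_\theta[(h-O_\theta A)\phi].
\]
Thus $h=O_\theta A$. By Lemma \ref{perturb}(i) and the density of $C_c^\infty$ in $H_0^1$, $h\in\mathcal M_\theta$.

By Lemma \ref{perturb}(ii) and dominated convergence in $z$, the submodels are differentiable in quadratic mean. With $\theta=\theta_0(Z)$ and $T=T(Z)$, their scores are
\[
t'V\dot\psi(T)'\dot\ell_\theta(U)+\varrho(T)'\dot\ell_\theta(U)+O_\theta A(\cdot,Z)(U).
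\]
The closed span of the last terms consists of all square-integrable $h(u,z)$ with $h(\cdot,z)\in\mathcal M_{\theta_0(z)}$ for almost every $z$. Indeed, suppose that such an $h$ is orthogonal to all these terms. Then $h(\cdot,z)$ is a.e.\ orthogonal to a countable dense subset of $\mathcal M_{\theta_0(z)}$, so that $h=0$. Hence the components of
\[
V\dot\psi(T)'\dot\ell_\theta-w(Z)\ell^*=\zeta(T)\dot\psi(T)'\dot\ell_\theta+w(Z)(\dot\ell_\theta-\ell^*)
\]
lie in the closed span of the nuisance scores. Moreover, $w(Z)\ell^*$ is orthogonal to this span, because $\ell^*\perp\mathcal M_\theta$ and $E[w(Z)|T]=0$. The last claim is the convolution theorem (van der Vaart, 1998, Theorem 25.20 and Lemma 25.25).
\end{proof}

\subsection{Examples}

Assumptions \ref{A1} and \ref{A4} hold for the following families. In each case, $|\dot\ell_\theta|$ is bounded, locally uniformly in $\theta$, by a polynomial in the $|\ln\{u_k(1-u_k)\}|$. Hence $I$ is finite and continuous.

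\medskip\noindent{\bf\it Example 1: the Gaussian copula.}
Let the correlation matrix $\Omega$ be positive definite, and an affine one-to-one function of $\theta$. With $x_k=\Phi^{-1}(u_k)$ and $\varphi=\dot\Phi$, we have $\partial_k\ln c_\theta=(x-\Omega^{-1}x)_k/\varphi(x_k)$. The numerator is a Gaussian variable independent of $x_k$, and $u_k(1-u_k)/\varphi(x_k)$ is bounded.

\medskip\noindent{\bf\it Example 2: the Clayton copula, $\theta>0$.}
The following function is bounded:
\[
u_k\partial_k\ln c_\theta=-(1+\theta)+(1+d\theta)\,u_k^{-\theta}\Big/\Big(\sum_lu_l^{-\theta}-d+1\Big).
\]

\medskip\noindent{\bf\it Example 3: the Gumbel copula, $\theta>1$.}
With $y_k=-\ln u_k$, the density is a positive combination of the functions $C_\theta(u)(\sum_ly_l^\theta)^{j/\theta-d}\prod_ly_l^{\theta-1}/u_l$, $1\le j\le d$. Thus $|u_k\partial_k\ln c_\theta|\le C(1+1/y_k)$, and $y_k\ge1-u_k$.

\begin{remark}\rm
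For kernel-based margins, Corollary 3.2 in Fermanian and Lopez (2018) reports the covariance obtained with known margins, that is, with $I$ instead of $I^*$ in (\ref{Sigma}). By Theorem \ref{bound}, no regular estimator has this covariance when it differs from $\Sigma^{-1}$. This happens for the bivariate Gaussian copula, where $I(\theta)=(1+\theta^2)I^*(\theta)$ (Klaassen and Wellner, 1997). The discrepancy comes from the $U$-statistic $A'_{22}$ in their proof. It is treated as degenerate, but its projection on the observation that enters the estimated margins produces terms such as $W_k$.
\end{remark}

\section{Consistency}\label{cons}

In this section and the next, Assumptions \ref{A1}--\ref{A3} are in force. To obtain uniform results, we let the true index be any sequence $\beta_n\to\beta_0$, and the true margins any sequence in $\Fc(s,L)$. Put $\theta_i=\psi(T_{\beta_n}(Z_i))$. We treat two cases together, through one tuning parameter $\lambda$:
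\[
\text{(T1)}\quad s>p/4,\ \ \lambda=\lceil\ln n\rceil;\qquad\qquad\text{(T2)}\quad s\ge p/4,\ \ \lambda=1.
\]
Let $r=\lfloor p/4\rfloor$ and $\gamma=\min(s,r+1,p/3)/p\in[1/4,1/3]$. The sequence
\[
\kappa_n=\lambda^{-1/2}+\lambda^5n^{1/4-\gamma}
\]
tends to zero under (T1) and is bounded under (T2).

Set aside five disjoint subsamples $\Sc_1,\dots,\Sc_5$ of size $m=\lfloor n/(6\lambda)\rfloor$. The remaining indices form a set $\Ic$, and $\av$ denotes an average over $\Ic$. Let $\Gc$ be the $\sigma$-field generated by all the covariates and by $\Sc_1,\Sc_3,\Sc_4,\Sc_5$. We write $\|\cdot\|_{a,\Gc}$ for the conditional $L^a$ norm given $\Gc$.

\subsection{The choice of the pseudo-observations}

Divide a cube into $\nu^p$ equal subcubes. Here $\nu$ is so large that any polynomial $P$ of degree at most $r$ satisfies $|P|\ge\frac12\sup|P|$ throughout one subcube, the supremum being over the cube. Such a $\nu$ exists by equivalence of norms.

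Given a subsample and an integer $N$, call a cube \emph{full} if each of its subcubes contains at least $2N$ covariates of the subsample. Starting from $\Zc$, split a cube into its $2^p$ dyadic children whenever they are all full. This yields a partition into cells. Let $Q(z)$ be the cell containing $z$, and $|Q(z)|$ its volume.

In each cell, fit a polynomial of degree $r$ to $\1(X_{lk}\le x)$ by least squares, using the first $N$ observations of every subcube. Call it $\hat F_k^1(x|\cdot)$. The next $N$ observations of every subcube give $\hat F_k^2$. If $\Zc$ is not full, both are set to zero.

\begin{lemma}\label{local}
For all $a>0$, $E|Q(z)|^a\le C_a(N/m)^a$. Given the covariates, $\hat F^1$ and $\hat F^2$ are independent and bounded by $C$, and their values at $z$ depend only on the observations in $Q(z)$. Moreover, $\hat F^j_k(x|z)$ has conditional bias at most $C|Q(z)|^\gamma$ and centered conditional $L^a$ norm at most $C_aN^{-1/2}$.
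\end{lemma}
\begin{proof}
If $|Q(z)|=y$, then one of $(2\nu)^p$ given cubes of volume $y(2\nu)^{-p}$ contains fewer than $2N$ points. For $my\ge CN$, this has probability at most $Ce^{-my/C}$ by Chernoff's bound. Summing over dyadic $y$ gives the first claim.

In a full cell, $\sum_lP(Z_l)^2\ge N\sup|P|^2/4$ over the $N\nu^p$ selected points. The reproducing kernel of this quadratic form is thus bounded by $4/N$, and its values are the least squares weights. These weights reproduce polynomials, and $F_k(x|\cdot)$ is within $C|Q|^\gamma$ of a polynomial of degree $r$ on $Q$. This bounds the bias. Hoeffding's inequality bounds the centered part.
\end{proof}

Let $\tilde F$ be the estimate $\hat F^1$ obtained from $\Sc_1$ with $N=\lceil\lambda n^{1/3}\rceil$. From now on, $\hat F^1$, $\hat F^2$ and the cells are those obtained from $\Sc_2$ with $N=\lambda^4$. For $i\in\Ic$, evaluating these estimates at $(X_{ik},Z_i)$ gives three vectors $\tilde U_i$, $\hat U_i^1$ and $\hat U_i^2$. For a smooth function $\Psi$ on $\Rb^d$, our substitute for $\Psi(U_i)$ is
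\begin{equation}\label{bracket}
[\Psi]_i=\Psi(\tilde U_i)+\tfrac12\nabla\Psi(\tilde U_i)'(\Delta_i^1+\Delta_i^2)+\tfrac12(\Delta_i^1)'\nabla^2\Psi(\tilde U_i)\Delta_i^2,\qquad\Delta_i^j=\hat U_i^j-\tilde U_i .
\end{equation}
Let $P_i$ be the second-order Taylor polynomial of $\Psi$ at $\tilde U_i$. With $e_i^j=\hat U_i^j-U_i$ and $\bar e_i=(e_i^1+e_i^2)/2$, expanding gives
\begin{equation}\label{polar}
[\Psi]_i=P_i(U_i)+\nabla P_i(U_i)'\bar e_i+\tfrac12(e_i^1)'\nabla^2\Psi(\tilde U_i)e_i^2 .
\end{equation}

Put $\delta_i=\|\tilde U_i-U_i\|_{6p,\Gc}$ and $h_i=|Q(Z_i)|^\gamma$, and let $n_Q$ be the number of $i\in\Ic$ with $Z_i\in Q$. By Lemma \ref{local}, $(E\delta_i^a)^{1/a}\le C_a(\lambda^{-1/2}n^{-1/6}+\lambda n^{-2\gamma/3})$ for all $a$, and $E\sum_Qn_Q^2\le n+Cn^2E|Q(Z)|$. Therefore
\begin{equation}\label{averages}
\lambda\av\delta_i^3=O_P(\kappa_nn^{-1/2}),\qquad\av h_i^2=O_P(\lambda^4n^{-2\gamma}),\qquad\sum_Qn_Q^2=O_P(\lambda^5n).
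\end{equation}
In addition, with probability tending to one,
\begin{equation}\label{maxima}
\max_i\delta_i\le n^{-1/8},\qquad\max_Q|Q|\le n^{-9/10},\qquad\max_Qn_Q\le n^{1/8}.
\end{equation}
The first two bounds follow from Markov's inequality with $a$ large, using $\max_Q|Q|^{1+a}\le\int|Q(z)|^adz$. The third follows from the second by Chernoff's bound.

\begin{proposition}\label{oracle}
There are $\Gc$-measurable variables $C_n=O_P(1)$ such that the following holds on the event (\ref{maxima}), for large $n$. Let $\Psi_i$ and $\rho_i\in[0,\lambda^{-2}]$ be $\Gc$-measurable, with
\[
\|\Psi_i\|_{C^3}\le\lambda,\qquad\big|E[\partial_k\Psi_i(U_i)\,|\,U_{ik},\Gc]\big|\le\lambda\rho_i\quad\text{for all }k.
\]
Then $R=\av\{[\Psi_i]_i-\Psi_i(U_i)\}$ satisfies
\[
|E[R|\Gc]|\le C_n\big\{\kappa_nn^{-1/2}+\lambda^3n^{-\gamma}(\av\rho_i^2)^{1/2}\big\},\qquad\|R-E[R|\Gc]\|_{2p,\Gc}\le C_n\kappa_nn^{-1/2}.
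\]
\end{proposition}

\begin{proof}
Let $\pi_i$ be the vector with components $E[\partial_k\Psi_i(U_i)|U_{ik},\Gc]$. By (\ref{polar}), $R=\av(R_{1i}+R_{2i}+R_{3i})$, where
\begin{align*}
R_{1i}&=P_i(U_i)-\Psi_i(U_i),\qquad R_{2i}=\{\nabla\Psi_i(U_i)-\pi_i\}'\bar e_i,\\
R_{3i}&=\{\nabla P_i(U_i)-\nabla\Psi_i(U_i)+\pi_i\}'\bar e_i+\tfrac12(e_i^1)'\nabla^2\Psi_i(\tilde U_i)e_i^2 .
\end{align*}
Given $\Gc$ and $X_i$, the errors $e_i^1$ and $e_i^2$ are independent. Their means are $O(h_i)$ and their $L^{2p}$ norms are $O(\lambda^{-2})$.

\medskip\noindent\textbf{a. Study of $R_{1i}$.}
Since $|R_{1i}|\le C\lambda|\tilde U_i-U_i|^3$, we have $\|\av R_{1i}\|_{2p,\Gc}\le C\lambda\av\delta_i^3$, and (\ref{averages}) applies.

\medskip\noindent\textbf{b. Study of $R_{2i}$.}
Almost surely, $X_{ik}$ is the conditional quantile of order $U_{ik}$. Given $\Gc$ and $\Sc_2$, the $k$-th component of $\bar e_i$ is thus a function of $U_{ik}$. Hence the $R_{2i}$ are then independent and centered. The Marcinkiewicz--Zygmund and Minkowski inequalities give
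\[
\Big\|\sum_iR_{2i}\Big\|_{2p,\Gc}\le C\Big(\sum_i\|R_{2i}\|^2_{2p,\Gc}\Big)^{1/2}\le C\lambda^{-1}n^{1/2}.
\]

\medskip\noindent\textbf{c. Study of $R_{3i}$.}
The vector between braces is bounded by $C\lambda(|\tilde U_i-U_i|^2+\rho_i)$. Conditioning first on $X_i$, we get
\[
|E[R_{3i}|\Gc]|\le C\lambda\{(n^{-1/4}+\rho_i)h_i+h_i^2\},\qquad\|R_{3i}\|_{2p,\Gc}\le C\lambda^{-3}.
\]
The bound on the mean follows from (\ref{averages}) and the Cauchy--Schwarz inequality. Given $\Gc$, the sums of the $R_{3i}$ over distinct cells are independent. As in step b, the centered part of $\av R_{3i}$ therefore has norm at most
\[
C\lambda^{-3}n^{-1}\Big(\sum_Qn_Q^2\Big)^{1/2}=O_P(\lambda^{-1/2}n^{-1/2}).\qedhere
\]
\end{proof}

\subsection{A first estimate of the link and of the index}

Let $\Bc_n=\Bc\cap n^{-1/2}\mathbb Z^{p-1}$. Let $\Tc$ be a compact interval containing $T_\beta(\Zc)+[-1,1]$ for all $\beta\in\Bc$. Let $\mathcal L_n$ be a maximal $n^{-1/4}$-separated set, in supremum norm, of $K$-Lipschitz maps from $\Tc$ to $\Theta$. By the usual entropy bound, $\ln\#(\Bc_n\times\mathcal L_n)\le Cn^{1/4}$.

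Compute $Y_i=[\phi^{J_0}]_i$ as in (\ref{bracket}), with $(\Sc_3,\Sc_4,\Sc_5)$ in place of $(\Sc_1,\Sc_2,\Ic)$. Define
\[
(\check\beta,\check\psi)\in\mathop{\arg\min}_{(\beta,g)\in\Bc_n\times\mathcal L_n}\ \sum_{i\in\Sc_5}\big|Y_i-\mu_{J_0}(g(T_\beta(Z_i)))\big|^2 .
\]

\begin{proposition}\label{first}
We have
\[
|\check\beta-\beta_n|+\|(\check\psi-\psi)\circ T_{\beta_n}\|_{L^2(\Zc)}=O_P(n^{-1/4}),\qquad\sup_\Zc|(\check\psi-\psi)\circ T_{\beta_n}|=O_P(n^{-1/(2p+4)}).
\]
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle_m$ be the empirical inner product on $\Sc_5$, and condition on the covariates and on $\Sc_3$. The bounds (\ref{maxima}), and the bound on $h_i$ in (\ref{averages}), hold for these subsamples too. By (\ref{polar}),
\[
Y_i=\mu_{J_0}(\theta_i)+b_i+\eta_i,\qquad|b_i|\le C(\delta_i^3+h_i),
\]
where the $\eta_i$ are bounded, centered and independent across cells. In both (T1) and (T2), $\|b\|_m=O_P(n^{-1/4})$.

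For a candidate $(\beta,g)$, put $\Delta=\mu_{J_0}\circ g\circ T_\beta-\mu_{J_0}\circ\psi\circ T_{\beta_n}$. Hoeffding's inequality, applied to the sums over cells, gives
\[
P\big(|\langle\Delta,\eta\rangle_m|>n^{-1/4}\|\Delta\|_m\big)\le2\exp\big(-mn^{-1/2}/(C\max_Qn_Q)\big)\le2\exp(-mn^{-5/8}/C).
\]
This survives a union bound over all candidates. One candidate $\Delta^\circ$ is $O(n^{-1/4})$ in supremum norm, and the minimizer satisfies
\[
\|\check\Delta\|_m^2\le\|\Delta^\circ\|_m^2+2\langle\check\Delta-\Delta^\circ,b+\eta\rangle_m .
\]
Hence $\|\check\Delta\|_m=O_P(n^{-1/4})$. By Bernstein's inequality and another union bound, all candidates satisfy $E|\Delta(Z)|^2\le2\|\Delta\|_m^2+Cn^{1/4}/m$ with probability tending to one. Lemma \ref{J0} now yields
\begin{equation}\label{L2}
\|\check\psi\circ T_{\check\beta}-\psi\circ T_{\beta_n}\|_{L^2(\Zc)}=O_P(n^{-1/4}).
\end{equation}

To isolate the index, we use average derivatives (Stoker, 1986). Choose $\omega\in C_c^\infty((0,1)^p)$ with $\int\omega\,\dot\psi\circ T_{\beta_0}\ne0$. The operator $\partial/\partial v_j-\check\beta_j\,\partial/\partial z_1$ annihilates $\check\psi\circ T_{\check\beta}$, and it maps $\psi\circ T_{\beta_n}$ to $(\beta_{nj}-\check\beta_j)\dot\psi\circ T_{\beta_n}$. Integrating by parts against $\omega$ shows that, for large $n$, $|\check\beta-\beta_n|$ is at most $C$ times the norm in (\ref{L2}). Since $\check\psi$ is Lipschitz, the first claim follows. The second holds because bounded, uniformly Lipschitz functions $h$ on $\Zc$ satisfy $\|h\|_\infty^{p+2}\le C\|h\|_{L^2}^2$.
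\end{proof}

\section{Asymptotic normality}

\subsection{Notations and definition of the estimator}

By (\ref{orth}) and Assumption \ref{A1}, for each $J$ there is a finite constant $\Lambda_J$, depending only on the family, with the following properties. For all $\theta,\vartheta\in\Theta$, $\|\ell_J(\cdot,\vartheta)\|_{C^3}\le\Lambda_J$, and each of the quantities
\begin{equation}\label{Lambda}
\begin{gathered}
\|\ell_J(\cdot,\theta)-\ell_J(\cdot,\vartheta)\|_\infty,\qquad|E_\theta[\partial_k\ell_J(U,\vartheta)|U_k]|,\\
|I_J(\theta)-I_J(\vartheta)|,\qquad|\Gamma_J(\vartheta)\dot\mu_J(\theta)-I_J(\vartheta)|
\end{gathered}
\end{equation}
is at most $\Lambda_J|\theta-\vartheta|$. From now on, $J$ is the largest integer in $[J_0,J_0+\lambda-1]$ such that $\Lambda_J\le\lambda\Lambda_{J_0}$. Then $J\to\infty$ under (T1), and $J=J_0$ under (T2).

Let $b=n^{-2/3}$. For $\beta\in\Bc_n$ and $i\in\Ic$, put $t_i=b\lfloor T_\beta(Z_i)/b\rfloor$. The indices that share a value of $t_i$ form a \emph{bin}. Let $\xi_i$ be $V_i$ minus the mean of the $V_j$ in its bin, and set
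\[
\vartheta_i=\check\psi(t_i),\qquad a_i=\{\check\psi(t_i+1/\ln n)-\check\psi(t_i)\}\ln n,\qquad w_i=\xi_ia_i' .
\]
All these quantities depend on $\beta$. Define
\[
S_n(\beta)=\av\,w_i[\ell_J(\cdot,\vartheta_i)]_i,\qquad\hat\Sigma(\beta)=\av\,w_iI_J(\vartheta_i)w_i' .
\]
Let $\tilde\beta$ minimize $|S_n|$ over $\mathcal C_n=\{\beta\in\Bc_n:|\beta-\check\beta|\le n^{-1/5}\}$. Following Le Cam's one-step method, our estimator is
\[
\hat\beta=\tilde\beta+\hat\Sigma(\tilde\beta)^{-1}S_n(\tilde\beta),
\]
or $\tilde\beta$ if this matrix is singular. It requires no knowledge of $L$ or $f$, nor of $s$ beyond (T1) or (T2).

\subsection{Main result}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold. Let the true index be any sequence $\beta_n\to\beta_0$, and the true margins any sequence in $\Fc(s,L)$.
\begin{itemize}
\item[(i)] Under (T1), $\hat\Sigma(\tilde\beta)\to\Sigma$ in probability, and
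\[
\sqrt n(\hat\beta-\beta_n)=\Sigma^{-1}\frac1{\sqrt n}\sum_{i=1}^nw(Z_i)\ell^*(U_i,\theta_i)+o_P(1)\ \Longrightarrow\ \mathcal N(0,\Sigma^{-1}).
\]
\item[(ii)] Under (T2), $\sqrt n(\hat\beta-\beta_n)=O_P(1)$.
\end{itemize}
\end{theorem}

If Assumption \ref{A4} also holds, the expansion in (i) involves the efficient influence function of Theorem \ref{bound}. The estimator is then regular and efficient (van der Vaart, 1998, Lemma 25.23). For instance, Lipschitz margins suffice when $p\le3$.

\begin{proof}
Let $\bar\Sigma=\Sigma$ under (T1). Under (T2), let $\bar\Sigma$ be given by (\ref{Sigma}) with $I_{J_0}$ in place of $I^*$. In steps a--d, the stochastic orders in our bounds stand for $\Gc$-measurable variables that do not depend on $\beta\in\mathcal C_n$. By Proposition \ref{first}, we may assume that $\mathcal C_n$ lies within $2n^{-1/5}$ of $\beta_n$ and contains a point of $\Bc_n$ closest to $\beta_n$.

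\medskip\noindent\textbf{a. The weights.}
Put $\rho_i=|\vartheta_i-\theta_i|$. Then
\[
\rho_i\le|(\check\psi-\psi)(T_{\beta_n}(Z_i))|+C|\beta-\beta_n|+Cb .
\]
Since $\check\psi$ is independent of the observations in $\Ic$, Proposition \ref{first} gives
\begin{equation}\label{rho}
(\av\rho_i^2)^{1/2}\le O_P(n^{-1/4})+C|\beta-\beta_n|,\qquad\lambda^2\max_i\rho_i=o_P(1).
\end{equation}
The $a_i$ are bounded by $K$. By the supremum bound in Proposition \ref{first}, $a_i-\dot\psi(T(Z_i))\to0$ in probability, uniformly over the indices $i$ for which $T(Z_i)$ is at least $\eta$ away from the ends of $T(\Zc)$. The proportion of the other indices is small with $\eta$. Together with Lemma \ref{bins}, this proves
\begin{equation}\label{weights}
\av|w_i-w(Z_i)|^2+\av|\xi_i\dot\psi(t_i)'-w(Z_i)|^2=o_P(1).
\end{equation}

\medskip\noindent\textbf{b. The leading term.}
Let $H_n=\av\,w(Z_i)\ell_J(U_i,\theta_i)$. The density of $T_\beta(Z)$ is bounded uniformly in $\beta$. By (\ref{mono}) and dominated convergence,
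\begin{equation}\label{tail}
\sup_{\beta\in\Bc}E\tr(I^*-I_j)(\psi(T_\beta(Z)))\le C\int_\Tc\tr(I^*-I_j)(\psi(t))\,dt\longrightarrow0\qquad(j\to\infty).
\end{equation}
Each $I_j$ is continuous, so $E[w(Z_i)I_J(\theta_i)w(Z_i)']\to\bar\Sigma$. The summands of $H_n$ are centered and $O(\lambda)$, and Lindeberg's theorem gives $(\#\Ic)^{1/2}H_n\Longrightarrow\mathcal N(0,\bar\Sigma)$. By (\ref{Lambda}), (\ref{rho}), (\ref{weights}) and the law of large numbers, we also obtain
\begin{equation}\label{jac}
\hat\Sigma(\beta)=\bar\Sigma+o_P(1),\qquad\av\,w_iI_J(\vartheta_i)\dot\psi(t_i)\xi_i'=\bar\Sigma+o_P(1).
\end{equation}

\medskip\noindent\textbf{c. The conditional mean.}
Let $S_n^\circ(\beta)=\av\,w_i\ell_J(U_i,\vartheta_i)$. By (\ref{orth}),
\[
E[S_n^\circ(\beta)|\Gc]=\av\,w_i\Gamma_J(\vartheta_i)\{\mu_J(\theta_i)-\mu_J(\vartheta_i)\}.
\]
Within a bin, $t_i$ is constant and the $w_i$ sum to zero. We may therefore replace $\mu_J(\vartheta_i)$ by $\mu_J(\psi(t_i))$. By (\ref{Lambda}), (\ref{rho}) and the uniform continuity of $\dot\psi$ on $\Tc$,
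\begin{align*}
\Gamma_J(\vartheta_i)\{\mu_J(\theta_i)-\mu_J(\psi(t_i))\}&=\int_{t_i}^{T_{\beta_n}(Z_i)}\Gamma_J(\vartheta_i)\dot\mu_J(\psi(t))\dot\psi(t)\,dt\\
&=\{I_J(\vartheta_i)\dot\psi(t_i)+o_P(1)\}\{V_i'(\beta_n-\beta)+O(b)\},
\end{align*}
uniformly in $i$. In the main term, the same centering lets us replace $V_i$ by $\xi_i$. Then (\ref{jac}) yields
\[
E[S_n^\circ(\beta)|\Gc]=\{\bar\Sigma+o_P(1)\}(\beta_n-\beta)+O_P(b).
\]
Next, apply Proposition \ref{oracle} to the components of $w_i\ell_J(\cdot,\vartheta_i)/C$. Its conditions hold by (\ref{Lambda}) and (\ref{rho}), and it gives
\[
|E[S_n(\beta)-S_n^\circ(\beta)|\Gc]|\le O_P(\kappa_n)n^{-1/2}+o_P(1)|\beta-\beta_n| .
\]

\medskip\noindent\textbf{d. The fluctuations.}
Given $\Gc$, $S_n^\circ(\beta)-H_n$ is an average of independent terms bounded by $C\lambda$. Their second moments are at most $C(|w_i-w(Z_i)|^2+\lambda^2\rho_i^2)$. By Rosenthal's inequality, its centered $\|\cdot\|_{2p,\Gc}$ norm is at most $Cn^{-1/2}\{o_P(1)+\lambda n^{1/(2p)-1/2}\}$. Adding the bound of Proposition \ref{oracle}, we find that $Y_n(\beta)=S_n(\beta)-E[S_n(\beta)|\Gc]-H_n$ satisfies
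\[
\sqrt n\,\|Y_n(\beta)\|_{2p,\Gc}\le O_P(\kappa_n)+o_P(1).
\]

\medskip\noindent\textbf{e. Conclusion.}
Put $x_\beta=\sqrt n|\beta-\beta_n|$. As $\Bc_n$ lies in a lattice of dimension $p-1$, $\sum_{\beta\in\Bc_n}(1+x_\beta)^{-p}\le C$. Bounding a maximum of $2p$-th powers by their sum, we deduce from step d that
\[
\max_{\beta\in\mathcal C_n}\sqrt n\,|Y_n(\beta)|(1+x_\beta)^{-1/2}=O_P(\kappa_n)+o_P(1).
\]
Together with step c, this shows that, simultaneously for all $\beta\in\mathcal C_n$,
\begin{equation}\label{linear}
\sqrt n\,|S_n(\beta)-H_n-\bar\Sigma(\beta_n-\beta)|\le\{O_P(\kappa_n)+o_P(1)\}(1+x_\beta)^{1/2}+o_P(1)x_\beta .
\end{equation}
At a grid point closest to $\beta_n$, we get $\sqrt nS_n=O_P(1)$. Hence $\sqrt nS_n(\tilde\beta)=O_P(1)$. Since $\bar\Sigma$ is invertible, (\ref{linear}) forces $x_{\tilde\beta}=O_P(1)$. From (\ref{jac}) and (\ref{linear}),
\[
\sqrt n(\hat\beta-\beta_n)=\bar\Sigma^{-1}\sqrt nH_n+O_P(\kappa_n)+o_P(1).
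\]
This proves (ii). Under (T1), $\kappa_n\to0$ and $\#\Ic/n\to1$. By (\ref{mono}) and (\ref{tail}), replacing $\ell_J$ by $\ell^*$ and $\Ic$ by the whole sample changes $\sqrt nH_n$ by $o(1)$ in $L^2$. This proves (i).
\end{proof}

\section{The necessity of the smoothness condition}

Here $\psi$ and $f$ are fixed, and may be known to the statistician. The law of the sample is denoted by $P^n_{\beta,F}$, and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$.

\begin{theorem}\label{lower}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold. Suppose that $d=2$, or that the family is Gaussian as in Example 1. Fix $L>0$ and a unit vector $t$, and put $\beta_n(a)=\beta_0+at/\sqrt n$.
\begin{itemize}
\item[(i)] If $s<p/4$, then for every estimator $\bar\beta$ and every $a>0$,
\[
\liminf_n\ \max_{\beta\in\{\beta_0,\beta_n(a)\}}\ \sup_{F\in\Fc(s,L)}P^n_{\beta,F}\big(\sqrt n|\bar\beta-\beta|\ge a/2\big)\ge1/2 .
\]
\item[(ii)] If $s=p/4$, there are no estimator $\bar\beta$ and law $\mathcal L$ such that $\sqrt n(\bar\beta-\beta_n(a))\Longrightarrow\mathcal L$ under $P^n_{\beta_n(a),F_n}$ for all $a\ge0$ and all sequences $F_n\in\Fc(s,L)$.
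\end{itemize}
\end{theorem}

\begin{proof}
Fix $\eta>0$. For every $a>0$, we will construct a mixture $\mathbb Q_n^+$ of the laws $P^n_{\beta_0,F}$ and a mixture $\mathbb Q_n^-$ of the laws $P^n_{\beta_n(a),F}$, over $F\in\Fc(s,L)$, such that
\begin{equation}\label{tv}
\limsup_n\TV(\mathbb Q_n^+,\mathbb Q_n^-)\le a\eta+\1(s=p/4)\{\exp(Ca^4/L^4)-1\}^{1/2}.
\end{equation}
In this proof, constants may depend on $\eta$ but not on $a$. We write $c=c_{\theta_0(z)}(u)$. The score of the index in the direction $t$ is
\[
g(u,z)=t'v\,\dot\psi(T(z))'\dot\ell_{\theta_0(z)}(u).
\]

\medskip\noindent\textbf{a. Approximation of the score.}
We claim that $E(g-g_0)^2(U,Z)\le\eta^2$ for some finite sum
\[
g_0(u,z)=\sum_{j=1}^M\alpha_j(z)\,\frac{\partial_{k_j}\partial_{l_j}\{A_j(u_{k_j})B_j(u_{l_j})c\}}{c},
\]
where $k_j<l_j$, the $\alpha_j$ are smooth, and $A_j,B_j\in C_c^\infty(0,1)$.

Let $d=2$, and let a square-integrable function $h$ be orthogonal to all such sums. For almost every $z$, we have $\int h(u,z)\partial_1\partial_2(ABc)\,du=0$ for all $A$ and $B$. Sums of products $A(u_1)B(u_2)$ are dense in $C_c^2((0,1)^2)$, and $c$ is positive and $C^2$. Hence $\partial_1\partial_2h=0$ in the sense of distributions, so that $h(u,z)=h_1(u_1)+h_2(u_2)$ a.e.

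If $\tau$ denotes truncation to a symmetric interval, then $|\tau(h_1)+\tau(h_2)|\le|h_1+h_2|$. By (\ref{centered}) and dominated convergence, $h(\cdot,z)$ is orthogonal to $\dot\ell_{\theta_0(z)}$. Thus $h\perp g$, which proves the claim.

In the Gaussian case, let $\varphi_\Omega$ be the $\mathcal N(0,\Omega)$ density and $x_k=\Phi^{-1}(u_k)$. The score of $\Omega_{kl}$ is $\partial_{x_k}\partial_{x_l}\varphi_\Omega/\varphi_\Omega$ (Plackett, 1954). Take $A(u_k)=\varphi(x_k)\chi(x_k/R)$, where $\chi$ is a smooth cutoff equal to one near zero. Then
\[
\partial_k\partial_l\{A(u_k)A(u_l)c\}/c=\partial_{x_k}\partial_{x_l}\{\chi(x_k/R)\chi(x_l/R)\varphi_\Omega\}/\varphi_\Omega .
\]
This tends to the score in $L^2(C_\theta)$ as $R\to\infty$, uniformly on $\Theta$. The coefficients of these scores in $g$ are continuous in $z$, and we approximate them uniformly by smooth functions.

\medskip\noindent\textbf{b. The priors.}
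Put $\ep=a^{1/2}n^{-1/4}$. Divide $\Zc$ into cubes $Q$ of side $h=1/\lfloor(L/(C_1\ep))^{1/s}\rfloor$, where $C_1$ is chosen below. Take $\omega\in C_c^\infty((0,1)^p)$ with $0\le\omega\le1$, and let $\omega_h$ be its rescaled copy on each cube. In both cases of step a, $E[g_0^2|Z]$ is bounded. We can thus choose $\omega$ equal to one on so large a set that $E(g-\omega_h^2g_0)^2\le4\eta^2$ for all $h$.

Draw independent uniform signs $\sigma_{Qj}$. For $z\in Q$ and $x\in[0,1]$, set
\[
F_k^\pm(x|z)=x+\ep\,\omega_h(z)\sum_j\sigma_{Qj}\big\{\1(k_j=k)\alpha_j(z)A_j(x)\pm\tfrac12\1(l_j=k)B_j(x)\big\}.
\]
For large $n$, these are cdfs whose H\"older constants are at most $C\ep h^{-s}$. They belong to $\Fc(s,L)$ if $C_1$ is large enough. They define $\mathbb Q_n^\pm$.

Let $p^\pm_{\sigma,\beta}(u|z)$ be the conditional density of $X$ when the index is $\beta$ and the cube of $z$ has signs $\sigma\in\{-1,1\}^M$. Let $\bar p^\pm_\beta$ be its average over $\sigma$. Norms in the next step are those of $L^2(du\otimes P_Z)$.

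\medskip\noindent\textbf{c. One observation.}
Under margins $u_k+\ep A_k(u_k)$, the density is $c(u+\ep A(u))\prod_k(1+\ep\dot A_k)$. Its term of order $\ep^2$ is
\[
\sum_{k<l}\partial_k\partial_l(A_kA_lc)+\sum_k\big(\tfrac12A_k^2\partial_k^2c+A_k\dot A_k\partial_kc\big).
\]
Averaging over the signs cancels the first-order term. The average of the second sum is the same for $F^+$ and $F^-$, and the average of the first sum is $\pm\frac12\omega_h^2g_0c$. Thus $\bar p^+_{\beta_0}-\bar p^-_{\beta_0}=\ep^2\omega_h^2g_0c+o(\ep^2)$ for each $u$, uniformly in $z$. We deduce
\begin{equation}\label{second}
\Big\|\sqrt{\bar p^+_{\beta_0}}-\sqrt{\bar p^-_{\beta_0}}-\frac a{2\sqrt n}\,\omega_h^2g_0\sqrt c\Big\|=o(n^{-1/2})
\end{equation}
by dominated convergence, which is justified as follows.

If $d=2$, then $p^+_\sigma=p^-_\sigma$ when $u_2$ is outside the supports of the $B_j$, and $p^+_\sigma=p^-_{-\sigma}$ when $u_1$ is outside those of the $A_j$. The difference of the averages thus vanishes outside a compact subset of $(0,1)^2$, on which the expansion is uniform. In the Gaussian case, $p^\pm_\sigma/c$, its reciprocal and its first two derivatives in $\ep$ are bounded by $Ce^{C|x|}$, where $x_k=\Phi^{-1}(u_k)$.

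Now change the index. By differentiability in quadratic mean and Lemma \ref{perturb}(ii), for every $\sigma$,
\[
\Big\|\sqrt{p^-_{\sigma,\beta_n(a)}}-\sqrt{p^-_{\sigma,\beta_0}}-\frac a{2\sqrt n}\,g\sqrt c\Big\|=o(n^{-1/2}).
\]
The same expansion holds for $\sqrt{\bar p^-}$, which is the root mean square of these $2^M$ functions. Indeed, the root mean square is Lipschitz. Its derivative in the direction $(1,\dots,1)$ is bounded by one, and tends to one pointwise because $p^-_{\sigma,\beta_0}\to c>0$. With (\ref{second}), we get
\[
\limsup_n\sqrt n\,\Big\|\sqrt{\bar p^+_{\beta_0}}-\sqrt{\bar p^-_{\beta_n(a)}}\Big\|\le a\eta .
\]
Let $\bar P^+$ and $\bar P^-$ be the corresponding laws of $(X,Z)$. Squared Hellinger distances are subadditive over products, so $\limsup_n\TV((\bar P^+)^n,(\bar P^-)^n)\le a\eta$.

\medskip\noindent\textbf{d. The whole sample.}
Consider either hypothesis, and drop $\pm$ and $\beta$ from the notation. Since $p_\sigma\le2^M\bar p$, Lemma \ref{perturb}(ii) gives, for every $z$,
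\[
\int\frac{(p_\sigma-\bar p)^2}{\bar p}\,du\le C\sum_{\tau\in\{-1,1\}^M}\int(\sqrt{p_\sigma}-\sqrt{p_\tau})^2du\le C\ep^2 .
\]
For two independent arrays of signs $(\sigma_Q)$ and $(\tau_Q)$, put
\[
y_Q=\int_Q\int\frac{(p_{\sigma_Q}-\bar p)(p_{\tau_Q}-\bar p)}{\bar p}\,du\,f(z)\,dz .
\]
These variables are independent, centered and bounded by $C\ep^2h^p$. By Hoeffding's lemma,
\[
\int\Big(\frac{d\mathbb Q_n}{d\bar P^n}\Big)^2d\bar P^n=E\Big(1+\sum_Qy_Q\Big)^n\le E\exp\Big(n\sum_Qy_Q\Big)\le\exp(Cn^2\ep^4h^p).
\]
The quantity $n^2\ep^4h^p=a^2nh^p$ tends to zero if $s<p/4$, and to $C_1^4a^4/L^4$ if $s=p/4$. Total variation is at most half the square root of the chi-square divergence. Combining this with step c proves (\ref{tv}).

\medskip\noindent\textbf{e. Conclusion.}
If $s<p/4$, the events $\{\sqrt n|\bar\beta-\beta_0|<a/2\}$ and $\{\sqrt n|\bar\beta-\beta_n(a)|<a/2\}$ are disjoint. The two error probabilities thus sum to at least $1-\TV(\mathbb Q_n^+,\mathbb Q_n^-)$. Letting $\eta\to0$ gives (i).

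Suppose that (ii) fails. Convergence along all sequences $F_n$ is uniform in $F$, so it also holds under mixtures. Then $\sqrt n(\bar\beta-\beta_0)$ tends to $\mathcal L$ under $\mathbb Q_n^+$, and to its translate $\mathcal L+at$ under $\mathbb Q_n^-$. Total variation is lower semicontinuous for weak convergence. Hence (\ref{tv}) gives
\[
\TV(\mathcal L,\mathcal L+at)\le a\eta+O(a^2)\qquad(a\to0).
\]
Take $a=1/k$, apply the triangle inequality to $k$ successive translates, and let $k\to\infty$. We obtain $\TV(\mathcal L,\mathcal L+t)\le\eta$ for every $\eta>0$. But no probability law is invariant under a nonzero translation.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{perturb}
Let Assumptions \ref{A1} and \ref{A4} hold, and let $\theta\in\Theta$.
\begin{itemize}
\item[(i)] If $A_k\in H_0^1(0,1)$ for all $k$, then $E_\theta(O_\theta A)^2\le C\sum_k\int_0^1\dot A_k^2$.
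\item[(ii)] For $A_k\in C_c^\infty(0,1)$ with $\|\dot A\|_\infty\le1/2$, put
\[
\Uc_Ah(u)=h(u+A(u))\prod_k(1+\dot A_k(u_k))^{1/2}.
\]
Then $\Uc_A$ is an isometry of $L^2(du)$, and it tends strongly to the identity as $\|\dot A\|_\infty\to0$. Moreover, in $L^2(du)$,
\[
\|\Uc_A\sqrt{c_\theta}-\sqrt{c_\theta}\|\le C\|\dot A\|_\infty,\qquad\Uc_{\ep A}\sqrt{c_\theta}=\sqrt{c_\theta}\,\big(1+\tfrac\ep2O_\theta A\big)+o(\ep).
\]
\end{itemize}
\end{lemma}
Note that $(\Uc_A\sqrt{c_\theta})^2$ is the density with copula $C_\theta$ and margins $u_k+A_k(u_k)$.

\begin{proof}
Claim (i) follows from Assumption \ref{A4} and Hardy's inequality
\[
\int_0^1\frac{A_k(u)^2}{u^2(1-u)^2}\,du\le C\int_0^1\dot A_k^2 .
\]
In (ii), the isometry is a change of variables. Strong convergence is clear for continuous functions with compact support, and it extends by density. Let $A_k^\ep=A_k\circ(\mathrm{id}+\ep A_k)^{-1}$. Differentiating pointwise,
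\[
\frac d{d\ep}\,\Uc_{\ep A}\sqrt{c_\theta}=\frac12\,\Uc_{\ep A}\big(\sqrt{c_\theta}\,O_\theta A^\ep\big).
\]
For $|\ep|\le1$, we have $\|\dot A^\ep\|_\infty\le2\|\dot A\|_\infty$, and $\dot A^\ep\to\dot A$ uniformly as $\ep\to0$. Integrate in $\ep$ and apply (i).
\end{proof}

\begin{lemma}\label{bins}
Under Assumption \ref{A2}, if $\eta_n\to0$, then
\[
\max_{\beta\in\Bc_n,\ |\beta-\beta_0|\le\eta_n}\av\big|\xi_i-V_i+\zeta(T(Z_i))\big|^2=o_P(1).
\]
\end{lemma}
\begin{proof}
The terms are bounded, so it suffices to treat first powers. Fix $\ep>0$ and a bounded, uniformly continuous function $\zeta_\ep$ with $E|\zeta-\zeta_\ep|(T(Z))\le\ep$. Put $e(z)=v-\zeta_\ep(T(z))$. Within a bin, $T(Z_i)$ varies by at most $b+C\eta_n$. Hence
\[
\av|\xi_i-V_i+\zeta(T(Z_i))|\le\ep+o_P(1)+\sum_\Delta\big|\av\,e(Z_i)\1(T_\beta(Z_i)\in\Delta)\big|,
\]
where $\Delta$ runs over the $O(1/b)$ intervals $[jb,(j+1)b)$ that meet $\Tc$.

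By Bernstein's inequality and a union bound over $\Delta$ and $\beta$, each average is within $O_P((b\ln n/n)^{1/2})$ of its mean. The total error is $O_P((\ln n/(nb))^{1/2})=o_P(1)$. Extending $ef$ by zero, the sum of the norms of the means is at most
\[
\int\Big|\int(ef)(t-\beta'v,v)\,dv\Big|\,dt .
\]
By continuity of translations in $L^1$, this expression is continuous in $\beta$. At $\beta_0$, it equals $E|\zeta-\zeta_\ep|(T(Z))\le\ep$.
\end{proof}

\end{document}
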